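\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Brin--Thompson groups and regular normal forms]{Brin--Thompson groups, regular normal forms and prefix-rewriting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Brin--Thompson group $nV$ is autostackable for every $n\geq 2$. Thus $nV$ has a prefix-closed regular language of normal forms, and a bounded convergent prefix-rewriting system, controlled by a finite automaton, brings every word to its normal form. The proof joins $nV$ to a Higman--Thompson subgroup by a chain of subgroups whose successive coset spaces consist of integer-valued step functions. As a consequence there is an autostackable simple group with unsolvable torsion problem.
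\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about a finitely generated group is whether a finite automaton can select exactly one word for each of its elements. A language of this kind is called a {\bf rational cross-section}, and groups that have one were studied by Gilman~\cite{Gi}. One may ask further that an automaton also tell us how to reach the selected word by moves of bounded size. Brittenham, Hermiller and Holt~\cite{BHH} call such groups {\bf autostackable}. They showed that the class contains the groups with a finite convergent rewriting system and the groups that are asynchronously automatic on a prefix-closed set of normal forms. Autostackable groups are finitely presented and have solvable word problem. The converse fails: Bodart~\cite{Bo} found a finitely presented group with solvable word problem and no rational cross-section.

For Thompson's group $F$ both questions have been answered. Guba and Sapir~\cite{GS} found a rational cross-section, and Corwin, Golan, Hermiller, Johnson and \v{S}uni\'c~\cite{CGHJS} proved that $F$ is autostackable.

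The higher-dimensional groups $nV$ of Brin~\cite{Br1} are much less tractable. They are simple~\cite{Br1,Br2} and finitely presented~\cite{HM}. However, for $n\geq2$ an element need not have a unique reduced diagram, the word problem is coNP-complete~\cite{Bi}, and the torsion problem is unsolvable~\cite{BB}. Burillo, Cleary and Nucinkis~\cite{BCN} recovered uniqueness by means of grid diagrams, but these are not words in a regular language. To our knowledge it has remained open, for every $n\geq 2$, whether $nV$ has a rational cross-section at all. We show in this paper that it does, and that $nV$ is autostackable (Theorem~\ref{thm:main}).

We do not normalize $n$-dimensional diagrams. The elements of $nV$ that send small cubes to cubes form the Higman--Thompson group $V_d$, where $d=2^n$. The failure of an element to do so is a locally constant function with values in $\ZZ^{n-1}$. Once the cubes are linearly ordered, each coordinate of this function is a step function on an interval, and its jumps can be removed from left to right. A generator of $nV$ may create arbitrarily many new jumps. We overcome this by writing it as a product of smaller copies of itself and elements of $V_d$.

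In Section~\ref{sec:flow}, we formulate autostackability for a group relative to a subgroup and show that it is transitive. In Section~\ref{sec:HT}, we construct regular normal forms on spaces whose points carry two marked positions in an interval. We also prove that $F_d$ and $V_d$ are autostackable, since our induction starts there and \cite{CGHJS} covers only $F_2$. In Section~\ref{sec:BT}, we apply the construction to step functions and prove the main theorem. Section~\ref{sec:app} gives some consequences.

\smallskip
\noindent{\bf Convention.} Groups act on the right. Tuples are compared lexicographically. A {\bf rank} is a tuple of nonnegative integers of a fixed length.

\section{Autostackability and flows on coset spaces}\label{sec:flow}

In this section we recall the definition of autostackability and put it in a form that can be verified one subgroup at a time.

\subsection{Autostackable groups}

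\begin{defn}[\cite{BHH}]\label{def:as}
A group $G$ is {\bf autostackable} if it has a finite inverse-closed generating set $A$, a prefix-closed set $\mathcal N=\{y_g\mid g\in G\}\subseteq A^*$ of normal forms, and a function $\phi:\mathcal N\times A\to A^*$ with finite image, such that the following hold.
\begin{enumerate}
\item The word $\phi(y_g,a)$ represents $a$. It equals $a$ if the edge $(g,a)$ of the Cayley graph is degenerate, that is, if $y_ga=y_{ga}$ or $y_g=y_{ga}a^{-1}$.
\item There is no infinite sequence of nondegenerate edges in which each edge $(g,a)$ is followed by an edge of the path from $g$ labelled $\phi(y_g,a)$.
\item For all $a\in A$ and $w\in A^*$, the language $\{y\in\mathcal N\mid\phi(y,a)=w\}$ is regular.
\end{enumerate}
\end{defn}

As $\phi$ has finite image, (c) says that its graph is synchronously regular. It is proved in~\cite{BHH} that a finitely generated group is autostackable if and only if it has a synchronously regular bounded convergent prefix-rewriting system.

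\subsection{Regular trees and flows}

The notions below are a variant of autostackability respecting a subgroup, due to Brittenham, Hermiller and Susse~\cite{BHS}. We let the set of labels grow during a proof and fix a generating set only at the end.

Let $G$ act transitively on a set $\Omega$, and let $H$ be the stabilizer of a point $o$.

\begin{defn}
A {\bf tree} on $\Omega$ is a function $p:\Omega\setminus\{o\}\to G$ with finite image such that iteration of $\omega\mapsto\omega p(\omega)$ leads from every point to $o$. The {\bf run} $R(\omega)$ is the word formed by the successive values of $p$ on the way from $\omega$ to $o$. A set $X\subseteq\Omega$ is {\bf recognizable} if $R(X)$ is a regular language. The tree is {\bf regular} if $\Omega$ is recognizable.
\end{defn}

Fix a regular tree. Since $R(\omega)$ determines $\omega$, the recognizable sets form a Boolean algebra containing the finite sets.

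An {\bf edge} is a pair $(\omega,s)\in\Omega\times G$; it leads from $\omega$ to $\omega s$ and has label $s$. It is a {\bf tree edge} if $s=p(\omega)$ or $s^{-1}=p(\omega s)$. It is {\bf trivial} if it is a tree edge, or $s=1$, or $\omega=o$ and $s\in H$. A set of edges is {\bf regular} if it is a finite union of sets $X\times\{s\}$ with $X$ recognizable. The trivial edges with a given label form a regular set, because $s^{-1}=p(\omega s)$ holds exactly when $s^{-1}R(\omega)$ is a run.

\begin{defn}
A {\bf rule} on a regular set $E$ assigns to each nontrivial edge $(\omega,s)\in E$ a factorization $s=s_1\cdots s_k$ in $G$, in such a way that finitely many factorizations are used, each on a regular set. The nontrivial edges among the $(\omega s_1\cdots s_{j-1},s_j)$ are the {\bf successors} of $(\omega,s)$. The rule is a {\bf flow} if all successors lie in $E$ and there is no infinite chain of successors. A set of edges is {\bf reducible} if it is contained in a regular set with a flow.
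\end{defn}

\begin{lemma}\label{lem:ind}
Let $E_0$ be reducible. Let $E$ be a regular set with a rule whose successors lie in $E\cup E_0$, and suppose that no infinite chain of successors stays in $E\setminus E_0$. Then $E\cup E_0$ is reducible.
\end{lemma}

\begin{proof}
We may enlarge $E_0$ to a regular set with a flow. Use this flow on $E_0$ and the given rule on $E\setminus E_0$. A chain that enters $E_0$ stays there, so every chain is finite.
\end{proof}

In particular, finite unions of reducible sets are reducible. Call $s\in G$ reducible if $\Omega\times\{s\}$ is. By the lemma, the reducible elements form a submonoid of $G$.

\begin{defn}
The pair $(G,H)$ is {\bf autostackable} if $G$ is finitely generated and $H\backslash G$ has a regular tree for which every element of $G$ is reducible.
\end{defn}

\begin{prop}\label{prop:trans}
\begin{enumerate}
\item If $(G,H)$ and $(H,K)$ are autostackable, then so is $(G,K)$.
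\item If $(G,1)$ is autostackable, then $G$ is autostackable.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The fibre of $K\backslash G\to H\backslash G$ over the base point is $K\backslash H$. Define a tree on $K\backslash G$ by using the tree of $K\backslash H$ on this fibre and lifting the tree of $H\backslash G$ elsewhere. Its runs are all the concatenations of a run of $H\backslash G$ with a run of $K\backslash H$. So the tree is regular, preimages of recognizable sets are recognizable, and reducible sets of edges of $K\backslash H$ remain reducible. A trivial edge of $H\backslash G$ lifts to trivial edges or to edges of $K\backslash H$ with label in $H$. Hence Lemma~\ref{lem:ind} applies to the lift of any flow on $H\backslash G$.

(b) Let $S\subseteq G\setminus\{1\}$ be a finite monoid generating set, and let $E\supseteq G\times S$ be a regular set with a flow. Let $A$ consist of the nonidentity elements that occur in the tree, in $E$ or in the flow, together with their inverses. Let $y_g$ be the formal inverse of $R(g)$. These words form a prefix-closed regular language, and the degenerate edges are the tree edges. Put $\phi(y_g,a)=a$ on tree edges. On the other edges of $E$ use the flow, omitting identity factors. On all remaining edges use a fixed word over $S$ for $a$. The conditions of Definition~\ref{def:as} then hold.
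\end{proof}

\section{Higman--Thompson groups and pointer structures}\label{sec:HT}

Throughout this section, $d\geq2$ is fixed and $N=d-1$.

\subsection{Cones and cuts}

Let $C=\{0,\dots,N\}^{\mathbb N}$, with the lexicographic order and the uniform measure. The {\bf cone} of a finite word $u$, also written $u$, is the set of sequences beginning with $u$. The {\bf canonical map} between cones $u$ and $v$ is $ux\mapsto vx$. The group $V=V_d$ consists of the bijections of $C$ that are canonical on each cone of some finite partition, and $F=F_d$ is its order-preserving subgroup. For a bijection $g$ of $C$, the {\bf copy} $g_u$ sends $ux$ to $u(xg)$ and fixes the points outside $u$.

A {\bf cut} is an element of $D=\ZZ[1/d]\cap[0,1]$. Its {\bf depth} $\dep c$ is the least $m\geq0$ with $d^mc\in\ZZ$. Through expansions in base $d$, two cuts $a<b$ bound a clopen {\bf interval} $[a,b)\subseteq C$, and $F$ acts on $D$. We use the following standard facts~\cite{Hi,Bro}: the subgroup of $F$ supported in an interval, and the subgroup of $V$ supported in a nonempty clopen set, are finitely generated.

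The {\bf class} $[U]$ of a clopen set is the image of its measure in $\ZZ[1/d]/(N)=\ZZ/N$. It is the number of cones in any partition of $U$, modulo $N$. Splitting a cone into its $d$ children adds $N$ to this number. So two nonempty clopen sets of the same class can be partitioned into equally many cones.

It follows that for each cone $u$ of length $3$ we can fix $f^u\in F$ mapping $u$ canonically onto a cone of length $2$. Indeed, send the first cone to the first and the last to the last. Send any other cone to one that is neither first nor last and has an interval of the same class on its left.

If $\dep c>m+3$, write the first $m+3$ digits of $c$ as $zu$ with $|u|=3$, and put
$$h_m(c)=(f^u)_z .$$
This element of $F$ is supported in the cone of length $m$ that has $c$ in its interior. It fixes all cuts of depth at most $m$, and it lowers the depth of $c$ by one.

\subsection{The group $F_d$}

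For $d=2$ the next proposition is the theorem of~\cite{CGHJS}. Our normal form is in the spirit of~\cite{GS}, and the picture behind it is the two-way forest diagram of~\cite{BeB}.

\begin{prop}\label{prop:F}
The pair $(F,1)$ is autostackable.
\end{prop}

\begin{proof}
An {\bf item} is a maximal cone containing neither the least nor the greatest point of $C$. List the items from left to right as $I_j$, $j\in\ZZ$. Let $t\in F$ map each $I_j$ canonically to $I_{j+N}$. Let $a_j\in F$ fix the items left of $I_j$, map the children of $I_j$ canonically to $I_j,\dots,I_{j+N}$, and agree with $t$ to the right of $I_j$. Then $t^{-1}a_jt=a_{j+N}$. We call $a_j^{\pm1}$ the {\bf moves} of index $j$. The {\bf end} of $a_j$ is $j$, and that of $a_j^{-1}$ is $j+N$.

Let $g\in F$. A cone inside an item is {\bf good} if $g^{-1}$ maps it canonically onto a cone inside an item, and is {\bf bad} otherwise. There are finitely many bad cones. We say that $a_j$ {\bf applies} to $g$ if $I_j$ is bad. We say that $a_j^{-1}$ applies if $g^{-1}$ maps $I_j,\dots,I_{j+N}$ canonically onto the children of a cone inside an item. Finitely many moves apply, and they have distinct ends. The one with least end is the {\bf first move} of $g$.

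Multiplying $g$ by an applicable $a_j$ lowers the number of bad cones. An applicable $a_j^{-1}$ preserves that number, and lowers the finite number of endpoints of the intervals $I_kg^{-1}$ that are interior to items. So any sequence of applicable moves stops. If no move applies, then $g^{-1}$ maps items canonically onto items, and $g$ is a power of $t$.

Let $r$ be a move of index $j$. The same moves with end less than $j$ apply to $g$ and to $gr$. Also, $r^{-1}$ applies to $gr$ exactly when $r$ does not apply to $g$. Finally, if $a_j^{-1}$ applies, then no applicable move ends at $j,\dots,j+N-1$, since those items are good and are not images of last children. Hence:
\begin{itemize}
\item[$(*)$] $r^{-1}$ is the first move of $gr$ if and only if the first move of $g$, if there is one, has end at least $j$ and differs from $r$.
\end{itemize}

Define a tree as follows. Multiply by $t^{\pm1}$ until the first move has index in $\{0,\dots,N-1\}$, apply that move, and repeat. On reaching a power of $t$, go to $1$ by letters $t^{\pm1}$. All edges labelled $t^{\pm1}$ are tree edges. By $(*)$, the runs are the words $t^{k_0}r_1t^{k_1}\cdots r_lt^{k_l}$, with the $r_i$ moves of index in $\{0,\dots,N-1\}$, subject to one condition for each $0<i<l$. This condition bounds $k_i$ from above and excludes at most one further value, in terms of $r_i$ and $r_{i+1}$. So the tree is regular. The first move of $g$ can be read from the prefix $t^{k_0}r_1$.

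It remains to give a flow on the edges $(g,r)$ with $r=a_j^{\varepsilon}$ and $0\leq j<N$. Moves of other indices are understood to be written as conjugates of these by powers of $t$. If $(g,r)$ is nontrivial, then by $(*)$ the first move $q$ of $g$ has end $e<j$. Call $j-e-1$ the {\bf gap}. We use
$$r=a_{j-d}^{-1}\,a_{j-N}^{\varepsilon}\,a_{j-d}\quad\text{if the gap is at least $d$},\qquad r=q\,(q^{-1}rq)\,q^{-1}\quad\text{otherwise}.$$
In the first case the successors have the same first move and a smaller gap. In the second, $q^{-1}rq=a_{j\pm N}^\varepsilon$, and the outer factors give tree edges because $q$ is the first move of both $g$ and $gr$.

Let $U$ be the preimage under $g$ of the item that $q$ splits, or of the union of the items that $q$ merges. Write $U=[x,y)$. Define the {\bf key} of $g$ to be $(x,1,x-y)$ in the first case and $(y,0,y-x)$ in the second. The first factorization preserves the key. If $q$ has index $i$, then by $(*)$ the first move of $gq$ has end at least $i$ and is not $q^{-1}$. Comparing the four possible pairs of a split or merge followed by a split or merge shows that $gq$ has a larger key than $g$. So along an infinite chain of successors the key would never decrease and would increase infinitely often.

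For the initial edge $(g,r)$ of such a chain, subdivide finitely many items so that both $g$ and $gr$ map every resulting cone canonically onto a cone inside an item. This property survives multiplication by $t^{\pm1}$, by any $a_k^{-1}$, and by an applicable $a_k$. It therefore holds at both ends of every edge of the chain, and every $U$ is a union of cones of our subdivision. The left endpoint of $I_jg^{-1}$ never increases along the chain, and $U$ lies to its left. The first entry of the key never decreases, and for a merge $U$ lies in a single item. Thus only finitely many intervals $U$ occur, which is a contradiction.
\end{proof}

\subsection{Pointer structures}\label{ss:ptr}

Let a group $G\geq F$ act transitively on $\Omega$, and suppose that $F$ fixes the base point $o$. Suppose we are given an $F$-invariant {\bf size} $\Omega\to\ZZ_{\geq0}$ that vanishes exactly at $o$, and an $F$-equivariant {\bf pointer}
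$$\pi=(\ell,c_1,c_2):\Omega\setminus\{o\}\longrightarrow L\times D\times D,$$
where $L$ is a finite set with trivial action. A value of $\pi$ is {\bf standard} if $\dep c_1\leq3$ and $\dep c_2\leq6$.

A {\bf range} is the set of cuts between two given cuts, with or without either endpoint. A subset of $\Omega$ is {\bf elementary} if it is a finite union of sets of the forms
$$\{o\},\qquad\{\ell=\ell_0,\ c_1\in I\},\qquad\{\ell=\ell_0,\ c_1=a,\ c_2\in I\},$$
with $I$ a range.

\begin{defn}
These data form a {\bf pointer structure} if for each standard value $\xi$ an element $\rho_\xi\in G$ is given such that $\rho_\xi$ lowers the size of every point of $\pi^{-1}(\xi)$, and $\pi^{-1}(\xi)\rho_\xi$ is elementary. The associated tree is
$$p(\omega)=\begin{cases}h_0(c_1)&\text{if }\dep c_1>3,\\ h_3(c_2)&\text{if }\dep c_1\leq3\text{ and }\dep c_2>6,\\ \rho_{\pi(\omega)}&\text{otherwise.}\end{cases}$$
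\end{defn}

This is a tree, since every step lowers $(\text{size},\dep c_1,\dep c_2)$.

\begin{lemma}\label{lem:reg}
The tree of a pointer structure is regular, and elementary sets are recognizable.
\end{lemma}

\begin{proof}
Partition $\Omega$ into the following finitely many {\bf cells}: the set $\{o\}$; the sets on which $\ell$ is given and $c_1$ is interior to a given cone of length $3$; the sets on which $\ell$ and $c_1$ are given, $\dep c_1\leq3$, and $c_2$ is interior to a given cone of length $6$; and the fibres of the standard values. On a cell $B\ne\{o\}$ the function $p$ is constant, and $Bp(B)$ is elementary.

We claim that for elementary $X$, the language $R(X)$ is a finite union of languages $wR(B)$, with $w$ a word and $B$ a cell. A range is a finite union of single cuts and interiors of cones of length at least $6$. If $X$ prescribes $\ell$ and a cone having $c_1$ in its interior, then by equivariance a fixed sequence of tree steps maps $X$ onto a cell. If $X$ prescribes $\ell$, $c_1$ and a range for $c_2$, a fixed sequence of steps maps it onto a set of the same form with $\dep c_1\leq3$. Decompose the new range for $c_2$. Each resulting part is mapped onto a cell by a fixed sequence of steps. This proves the claim.

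Since $R(B)=p(B)R(Bp(B))$ for $B\neq\{o\}$, the languages $R(B)$ satisfy a finite right-linear system in which all coefficients are nonempty words. Such a system has a unique solution, and this solution is regular.
\end{proof}

For $\omega\neq o$ and $s\in F$, define the {\bf height} of $(\omega,s)$ as follows. It is $(0,0)$ if $\omega$ and $\omega s$ both have standard pointers. Otherwise it is $(1,\dep c_2(\omega))$ if $c_1(\omega)$ and $c_1(\omega s)$ both have depth at most $3$, and $(2,\dep c_1(\omega))$ in the remaining case. The size of the edge is that of $\omega$.

\begin{lemma}\label{lem:transport}
There are a finite monoid generating set $S$ of $F$ and a rule on the edges of nonzero height with label in $S$, such that every successor has its label in $S$, the same size, and a smaller height.
\end{lemma}

\begin{proof}
A {\bf frame} is one of the following finitely many objects: a cut of depth at most $3$; a cone of length $2$; a pair of cuts of depths at most $3$ and $6$; a cut of depth at most $3$ together with a cone of length $5$. An element of $F$ {\bf carries} one frame to another if it matches their entries and is canonical on the cone, when there is one.

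The elements carrying a frame to itself form a finite direct product of subgroups of $F$ supported in intervals. Let $S$ contain a finite monoid generating set of each such group. For each pair of frames, let it also contain an element carrying the first to the second, if one exists. The frame $0$ shows that $S$ generates $F$. Any element carrying a frame to a frame is now a word over $S$ all of whose prefixes carry the first frame to a frame.

Choose $m\geq6$ so that every $s\in S$ maps each cone of length $m$ canonically onto a cone of length at least $6$. Given $(\omega,s)$, we follow the tree from $\omega$ and from $\omega s$, along products $f$ and $f'$, until $f^{-1}sf'$ carries a frame to a frame. We then use $s=f\,(f^{-1}sf')\,f'^{-1}$, with the middle factor written as above.

Suppose that the height is $(2,\dep c_1)$. If $\dep c_1\leq m$, follow the tree on each side until $c_1$ has depth at most $3$. The first entry of the height then drops. If $\dep c_1>m$, let $u$ be the cone of length $m$ with $c_1$ in its interior. Follow the tree until $u$ and $us$ have become cones of length $2$. At each successor, $c_1$ has depth $\dep c_1(\omega)-m+2$.

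Suppose that the height is $(1,\dep c_2)$. If $\dep c_2\leq m$, follow the tree until both pointers are standard. Otherwise follow it until the cone of length $m$ around $c_2$ and its image under $s$ have become cones of length $5$; these steps fix $c_1$. The last two kinds of frames show that the height drops in both cases.

There are finitely many cases, and each occurs on an elementary set.
\end{proof}

\subsection{The group $V_d$}

For cuts $0\leq a<b<1$, the {\bf rotation} $\rho_{a,b}\in V$ fixes $[0,a)$ and exchanges the intervals $[a,b)$ and $[b,1)$ by translations. Its inverse is $\rho_{a,a+1-b}$. For $f\in F$ we have
\begin{equation}\label{eq:rot}
\rho_{a,b}^{-1}\,f\,\rho_{af,bf}\in F,
\end{equation}
because this element preserves the order.

\begin{prop}\label{prop:V}
The pair $(V,F)$ is autostackable.
\end{prop}

\begin{proof}
Identify $\Omega=F\backslash V$ with the orbit of the lexicographic order $o$ among the linear orders of $C$. A {\bf chart} for $\omega\in\Omega$ is a finite partition of $C$ into intervals, each of which is convex for $\omega$ and is ordered by $\omega$ in the usual way. Charts exist, and their refinements are charts. They are transported by elements of $F$, and by rotations whose two cuts are endpoints of intervals of the chart.

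Let $\omega\neq o$, and let $j$ be least such that the $j$th interval from the left is not the $j$th interval for $\omega$. Let $c_1<c_2$ be the left endpoints of these two intervals. They do not depend on the chart, and they form the pointer; $L$ is a single point. The intervals to the right of $c_1$ are {\bf unsorted}. The size of $\omega$ is the least number of unsorted intervals in a chart. The rotation $\rho_{c_1,c_2}$ lowers the size, and
\begin{equation}\label{eq:img}
\pi^{-1}(a,b)\rho_{a,b}=\{o\}\cup\{c_1>a\}.
\end{equation}
So we have a pointer structure.

An edge $(\omega,s)$ with $s\in S$ and height zero joins points with standard pointers $\xi$ and $\xi'$. Write $s=\rho_\xi(\rho_\xi^{-1}s\rho_{\xi'})\rho_{\xi'}^{-1}$. By \eqref{eq:rot} the middle factor is a word over $S$, and it is applied at a smaller size. With Lemma~\ref{lem:transport} and the rank (size, height), we conclude that all elements of $F$ are reducible.

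By \eqref{eq:rot}, each rotation has the form $f\rho_{a,b}f'$ with $f,f'\in F$ and $(a,b)$ standard. We always write rotations in this form. They generate $V$ together with $F$, so it suffices to treat the edges $(\omega,\rho)$ with $\rho=\rho_{a,b}$ standard. By \eqref{eq:img}, applied to $\rho^{-1}$, such an edge is a tree edge if $\omega=o$ or $c_1>a$. It is also one if $(c_1,c_2)=(a,b)$. Give the other edges the rank $(k,\dep c_1,\dep c_2)$, where $k$ is the least number of unsorted intervals in a chart having $a$ and $b$ among its endpoints.

If $\dep c_1>9$, put $h=h_6(c_1)$. If $\dep c_1\leq9$ and $\dep c_2>12$, put $h=h_9(c_2)$. In both cases $h$ fixes $a$ and $b$, and we use $\rho=h\,\rho\,(\rho^{-1}h^{-1}\rho)$. The outer factors lie in $F$, and the middle edge has smaller rank.

Finitely many pointers remain. For these, $\omega\rho$ has pointer $(c_1,c_2')$, where $c_2'$ is the image of $c_2$ under the interval exchange $\rho$. We use
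$$\rho=\rho_{c_1,c_2}\;\gamma\;\rho_{c_1,c_2'}^{-1}.$$
The outer factors give tree edges and edges with labels in $F$. The cuts $c_2,a,b$ divide $[c_1,1)$ into at most four pieces. The element $\gamma$ rearranges their images under $\rho_{c_1,c_2}$ by translations, and it fixes both $[0,c_1)$ and the first of these images. So $\gamma$ is a product of rotations that rearrange only the other images. Transport a chart realizing $k$ along this product. After $\rho_{c_1,c_2}$ one more of its intervals is sorted, and it stays sorted. Hence the rotation edges coming from $\gamma$ have smaller rank. Lemma~\ref{lem:ind} completes the proof.
\end{proof}

\section{Brin--Thompson groups and step functions}\label{sec:BT}

We state the main theorem in Section~\ref{ss:main} and reduce it to a statement about one pair of groups. The tree for this pair is built in Section~\ref{ss:code}, and the flows in Sections~\ref{ss:left} and~\ref{ss:block}.

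\subsection{The degree and the main theorem}\label{ss:main}

Let $n\geq2$ and $d=2^n$. Reading one binary digit from each coordinate at a time identifies $(\{0,1\}^{\mathbb N})^n$ with $C$. A {\bf box} is a product of binary cones $u_1,\dots,u_n$. The cones of $C$ are the boxes with $|u_1|=\dots=|u_n|$. The canonical map between two boxes replaces the prefix in each coordinate. A bijection between clopen sets is {\bf piecewise canonical} if it is canonical on each box of some finite partition. The {\bf Brin--Thompson group} $nV$ is the group of piecewise canonical bijections of $C$.

\begin{theorem}\label{thm:main}
For every $n\geq2$, the group $nV$ is autostackable.
\end{theorem}

Definition~\ref{def:as} and the characterization in~\cite{BHH} then give the following.

\begin{coro}
For every $n\geq 2$, the group $nV$ has a prefix-closed rational cross-section and a synchronously regular bounded convergent prefix-rewriting system.
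\end{coro}

Let $\Lambda=\ZZ^n/\ZZ(1,\dots,1)$. It is free abelian on the images $e_1,\dots,e_{n-1}$ of the first $n-1$ unit vectors. The {\bf degree} of the canonical map from $(u_1,\dots,u_n)$ to $(v_1,\dots,v_n)$ is the image in $\Lambda$ of $(|v_j|-|u_j|)_j$. It is unchanged by restriction to a smaller box. So a piecewise canonical map $g$ has a locally constant degree function, and
$$\deg_{gh}(x)=\deg_g(x)+\deg_h(xg).$$
Let $\Lambda_i=\langle e_1,\dots,e_i\rangle$, and let $G_i$ consist of the elements of $nV$ whose degree takes values in $\Lambda_i$. A map has degree zero exactly when it sends all small cones canonically to cones. Thus
$$V_d=G_0\leq G_1\leq\dots\leq G_{n-1}=nV.$$
By Propositions~\ref{prop:trans}, \ref{prop:F} and~\ref{prop:V}, the theorem follows by induction from the next statement.

\begin{prop}\label{prop:step}
Let $1\leq i\leq n-1$. If $G_{i-1}$ is finitely generated, then $(G_i,G_{i-1})$ is autostackable.
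\end{prop}

For the rest of this section we fix such an $i$ and put $G=G_i$ and $H=G_{i-1}$. We write $G(U)$ for the subgroup of $G$ supported in a clopen set $U$. A piecewise canonical map $g:U\to U'$ is {\bf admissible} if its degree takes values in $\Lambda_i$. Let $\delta_g(x)\in\ZZ$ be the coefficient of $e_i$ in $\deg_g(x)$. Admissible maps act on locally constant functions $\kappa:U\to\ZZ$ by
$$(\kappa g)(xg)=\kappa(x)+\delta_g(x).$$
Let $\Omega$ be the $G$-orbit of the zero function $o$ on $C$. The stabilizer of $o$ is $H$.

\begin{lemma}\label{lem:orbit}
Let $U$ be a nonempty clopen set and $\kappa:U\to\ZZ$ locally constant.
\begin{enumerate}
\item The stabilizer of $\kappa$ in $G(U)$ is finitely generated.
\item If $U=[0,c)$, then $\kappa g=\one_{[0,a)}$ for some $g\in G(U)$ and some cut $0<a<c$.
\item There is $\beta\in G(U)$ with $\delta_\beta=n$ throughout $U$.
\end{enumerate}
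\end{lemma}

\begin{proof}
Partition $U$ into cones on which $\kappa$ is constant. Map them canonically onto small disjoint boxes, using degree $-ke_i$ where $\kappa=k$. This is an admissible map $U\to U_0$ that takes $\kappa$ to zero. It conjugates the stabilizer of $\kappa$ to the subgroup of $H$ supported in $U_0$.

Suppose that $i\geq2$. A nonempty clopen set can be partitioned into any sufficiently large number of boxes with $|u_2|=\dots=|u_n|$, by halving in the first coordinate. Hence any two nonempty clopen sets are related by a piecewise canonical map with degree in $\Lambda_1\subseteq\Lambda_{i-1}$. So the stabilizer is isomorphic to $H$, and $G(U)$ is transitive on the locally constant functions on $U$. All three claims follow.

Suppose that $i=1$. Then $H=V_d$, which gives (a). A canonical map of degree $-ke_1$ multiplies measure by $2^k$ times a power of $d$. So $[U_0]$ equals
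$$w(\kappa)=\sum_k2^k[\kappa^{-1}(k)]\in\ZZ/N.$$
Nonempty clopen sets of equal class are related by a map of degree zero. Therefore two functions on $U$ with the same value of $w$ lie in one $G(U)$-orbit. For (b), note that $w(\one_{[0,a)})=[U]+[[0,a)]$ takes every value as $a$ varies between $0$ and $c$. For (c), note that the constant functions $0$ and $n$ have the same value of $w$, since $2^n=1$ in $\ZZ/N$.
\end{proof}

\subsection{Codes and the tree}\label{ss:code}

A {\bf code} is a finite sequence $P$ of {\bf terms} $(c_j,\varepsilon_j)$, where $0<c_1\leq c_2\leq\dots\leq1$ are cuts, $\varepsilon_j=\pm1$, and terms with equal cuts have equal signs. Put
$$\theta_P=\sum_j\varepsilon_j\one_{[0,c_j)}.$$
Every locally constant function $C\to\ZZ$ is $\theta_P$ for exactly one code $P$. The group $F$ acts on codes by moving the cuts. Suppose that $PT$ is a code, that the cuts of $P$ are at most $c$, and that those of $T$ are at least $c$. Then $\theta_T$ is constant on $[0,c)$, so
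\begin{equation}\label{eq:tail}
\theta_{PT}\,s=\theta_P\,s+\theta_T\qquad\text{for all }s\in G([0,c)).
\end{equation}

The size of $\kappa\in\Omega$ is the length of its code. Its pointer is $((\varepsilon_1,\varepsilon_2),c_1,c_2)$ if the size is at least two, and $(\varepsilon_1,c_1,c_1)$ if the size is one.

A standard pointer $\xi$ of size one determines $\kappa$, and we choose $\rho_\xi\in G$ with $\kappa\rho_\xi=o$. Any other standard pointer $\xi$ records a code $P$ of length two. By Lemma~\ref{lem:orbit}(b), choose $\rho_\xi\in G([0,c_2))$ with $\theta_P\rho_\xi=\one_{[0,a)}$ and $0<a<c_2$. By \eqref{eq:tail}, $\rho_\xi$ changes a code $PT$ into $(a,1)T$, so it lowers the size. The set $\pi^{-1}(\xi)\rho_\xi$ consists of the points of $\Omega$ with a code $(a,1)T$ such that $PT$ is a code. This restricts only the first term of $T$, so the set is elementary.

We thus have a pointer structure, and we use its regular tree from now on. The group $G$ is generated by $H$ and the labels of the tree, so it is finitely generated.

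\begin{lemma}\label{lem:prefix}
Fix a code $P$, a sign $\varepsilon$ and a range $I$. The set of $\kappa\in\Omega$ whose code begins with $P\,(c,\varepsilon)$ for some $c\in I$ is recognizable.
\end{lemma}

\begin{proof}
Shrink $I$ so that $P\,(c,\varepsilon)$ is a code for all $c\in I$. If $|P|\leq1$, the set is elementary. Otherwise its points have the same pointer, so their runs agree up to and including the first step that lowers the size. This common prefix maps the set onto one of the same form with a shorter $P$. Now use induction.
\end{proof}

Let $P$ be a code of length two that begins the code of some point of $\Omega$, and let $c$ be its second cut. Let $f\in F$ be the product of the tree steps that bring its pointer to a standard value $\xi$. The {\bf contraction}
$$r_P=f\rho_\xi f^{-1}\in G([0,c))$$
changes each code $PT$ into $P^\flat T$, where $P^\flat$ is a single term with cut less than $c$. The edge $(\theta_{PT},r_P)$ and its reverse factor, independently of $T$, into tree edges and edges of size $|T|+1$ with labels in the set $S$ of Lemma~\ref{lem:transport}.

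\subsection{Left edges}\label{ss:left}

Conjugation by $\rho_\xi$ need not take the stabilizer of $\xi$ in $F$ back into $F$. We therefore treat the elements of $F$ together with a second family of edges.

\begin{defn}
Let $c>0$ be a cut, and let $P,P'$ be codes of length at most one with cuts at most $c$. An edge $(\kappa,s)$ is a {\bf left edge} of {\bf type} $(c,P,P')$ if $s\in G([0,c))$ and the codes of $\kappa$ and $\kappa s$ are $PT$ and $P'T$, for some $T$ with cuts at least $c$. Its {\bf level} is $|T|$.
\end{defn}

By \eqref{eq:tail}, a left edge satisfies $\theta_Ps=\theta_{P'}$. Given this equation, the remaining conditions involve only $P$ and the first term of $T$. So the left edges of a given type and label form a regular set.

Call a type standard if $\dep c\leq3$ and the cuts of $P,P'$ have depth at most $6$. For each standard type choose one $s\in G([0,c))$ with $\theta_Ps=\theta_{P'}$, if there is one. When $P=P'$, choose in addition a finite monoid generating set of the stabilizer of $\theta_P$ in $G([0,c))$, using Lemma~\ref{lem:orbit}(a). The left edges of standard type with these chosen labels are called {\bf basic}. They form a regular set.

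\begin{lemma}\label{lem:basic}
A left edge of level $l$ factors into basic edges of level $l$ and edges of size at most $l+1$ with labels in $S$. The factorization depends only on its type and label.
\end{lemma}

\begin{proof}
Using elements $h_0$, find $f_0\in F$ with $\dep(cf_0)\leq3$. Using elements $h_3$ supported in $[0,cf_0)$, we can then bring the cut of $P$, or that of $P'$, to depth at most $6$. This gives $f,f'\in F$ that agree on $[c,1)$ and make $(cf,Pf,P'f')$ standard. The element $f^{-1}sf'$ lies in $G([0,cf))$ and takes $\theta_{Pf}$ to $\theta_{P'f'}$. It is therefore a product of chosen generators of the stabilizer of $\theta_{Pf}$, followed by the element chosen for this type. Now write $s=f(f^{-1}sf')f'^{-1}$.
\end{proof}

\begin{prop}\label{prop:left}
The elements of $F$ are reducible, and so is the set of basic edges.
\end{prop}

\begin{proof}
We give a flow on the union of $\Omega\times S$ and the basic edges. An edge of size $m>0$ with label in $S$ gets the rank $(m,0,\text{height})$. A basic edge of level $l$ gets the rank $(l+1,1,0,\dep c')$, where $c'$ is the first cut of $T$; put $c'=1$ if $T$ is empty. If an edge has several descriptions, we use one of least rank. This means preferring the description by a label in $S$, and otherwise a type with $|P|$ largest, so the choice can be made on regular sets.

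\smallskip
\noindent{\bf Case 1.} The label $s$ lies in $S$. If the height is nonzero, use Lemma~\ref{lem:transport}. Otherwise both ends have standard pointers $\xi,\xi'$, and we write $s=\rho_\xi\,s'\rho_{\xi'}^{-1}$. If $m=1$, the middle edge is trivial. If $m\geq2$, then $s'$ agrees with $s$ on $[c_2,1)$, where $c_2$ is the second cut of $\xi$. Hence $s'=(s's^{-1})\,s$ splits the middle edge into a left edge of level $m-2$ and an edge of size $m-1$. After Lemma~\ref{lem:basic}, all ranks have first entry at most $m-1$.

\smallskip
\noindent{\bf Case 2.} The edge $(\kappa,s)$ is basic, of type $(c,P,P')$ and level $l$. If $l=0$, the type determines both ends. Follow the tree from $\kappa$ to $o$, cross one trivial edge at $o$, and follow the tree back to $\kappa s$.

Let $l>0$, and let $x$ be the first term of $T$. If $\dep c'>6$, then $h=h_3(c')$ is supported in $[c,1)$, and we use $s=hsh^{-1}$. The middle edge has the same type and level, and a smaller $\dep c'$. The outer factors, written over $S$, give edges of size at most $l+1$.

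If $\dep c'\leq6$, there are finitely many possibilities for $x$. Put $r=r_{Px}$ if $|P|=1$, and $r=1$ if $P$ is empty. Define $r'$ from $P'$ in the same way, and write $s=r\,(r^{-1}sr')\,r'^{-1}$. The outer factors give tree edges and edges of size at most $l+1$ with labels in $S$. The middle edge is a left edge at the cut $c'$ of level $l-1$, and we apply Lemma~\ref{lem:basic} to it.

\smallskip
In every case the successors have smaller rank.
\end{proof}

\begin{coro}\label{cor:left}
Let $c>0$ be a cut, $P$ a code with cuts less than $c$, and $s\in G([0,c))$. Let $\Omega(c,P)$ be the set of $\kappa\in\Omega$ whose terms with cut less than $c$ form exactly $P$. Then $\Omega(c,P)\times\{s\}$ is reducible.
\end{coro}

\begin{proof}
Let $q$ be the number of terms at $c$ in the code of $\theta_Ps$. For $\kappa\in\Omega(c,P)$, let $Q$ consist of $P$ and the first $q$ terms of $\kappa$ at $c$, or all its terms at $c$ if there are fewer. Write the code of $\kappa$ as $QT$, and let $Q'$ be the code of $\theta_Qs$. If $T$ has a term at $c$, then by the choice of $q$ every term of $Q'$ at $c$ has the same sign. So $Q'T$ is a code, and by \eqref{eq:tail} it is the code of $\kappa s$.

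There are finitely many possibilities for $Q$, and by Lemma~\ref{lem:prefix} each occurs on a recognizable set. Contractions, all supported in $[0,c)$, shorten $Q$ and $Q'$ to length at most one. The edge that remains between the contracted points is a left edge. Apply Lemma~\ref{lem:basic} and Proposition~\ref{prop:left}.
\end{proof}

\subsection{Block maps and the end of the proof}\label{ss:block}

A {\bf block map} is an element $s\in G([x,z))$, together with a partition of $[x,z)$ into consecutive intervals $X_1,\dots,X_k$, such that $\delta_s$ is constant on each $X_j$ and each $X_js$ is an interval. The $X_j$ are its {\bf blocks}, and the cuts between consecutive blocks are its {\bf inner cuts}. If the blocks are cones, the {\bf complexity} of an edge $(\kappa,s)$ is the least $q\geq0$ such that $\kappa$ is constant on every cone $X_jw$ with $|w|=q$.

\begin{lemma}\label{lem:sub}
There are disjoint finite sets $\mathcal T$ and $\mathcal S$ of block maps, whose blocks are cones, with the following properties.
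\begin{enumerate}
\item $F\cup\mathcal T\cup\mathcal S$ generates $G$ as a monoid.
\item Each $s\in\mathcal T$ has a factorization over $F\cup\mathcal T$ which, applied to an edge $(\kappa,s)$ of complexity $q>0$, gives $\mathcal T$-edges of complexity less than $q$.
\item Each $s\in\mathcal S$ has a factorization over $F\cup\mathcal T\cup\{s\}$ which, applied to an edge $(\kappa,s)$ of complexity $q>0$, gives $s$-edges of complexity less than $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs of adjacent cones, up to elements of $F$ that are canonical on both cones. Such a pair is determined by whether the intervals to its left and right are empty, and by their classes. So there are finitely many orbits. Let $\mathcal T$ contain the canonical transposition of one pair from each orbit, with the two cones as blocks. Every element of $V$ is an element of $F$ followed by a permutation of the cones of a partition. Hence $F\cup\mathcal T$ generates $V$.

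The transposition of two adjacent cones is a product of transpositions of adjacent cones among their $2d$ children. These only permute the restrictions of $\kappa$ to the children, and each is conjugate under $F$, in the above sense, to a member of $\mathcal T$. This proves (b).

Let $g$ run through a finite monoid generating set of $G$. Choose $m$ so that $\deg_g$ is constant on each cone of length $m$. After multiplying $g$ on the right by an element of $V$, we may assume that the images of these cones are intervals. Fix a proper cone $J$. The copy $s=g_J$ is then a block map with blocks $Jw$, $|w|=m$. Let $\mathcal S$ consist of these copies, omitting repetitions and members of $\mathcal T$.

Define $v\in V$ by $way\mapsto awy$, where $|w|=m$ and $a$ is a single digit. The elements $g$ and $v\prod_ag_a$, with the product over all digits $a$, have the same degree function. Hence
\begin{equation}\label{eq:self}
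g=v\Bigl(\prod_ag_a\Bigr)v'\qquad\text{and}\qquad s=v_J\Bigl(\prod_ag_{Ja}\Bigr)v'_J
\end{equation}
for some $v'\in V$. The canonical map between two proper cones extends to an element of $V$, because their complements have the same class. So every $g_a$ and $g_{Ja}$ is conjugate to $s$ by such an element. The first equation now gives (a).

Suppose that $\kappa$ is constant on the cones $Jway$ with $|y|=q-1$. Then $\kappa v_J$ is constant on the cones $Jawy$. The factors $g_{Ja}$ have disjoint supports. So each of them, once conjugated to $s$, gives an edge of complexity at most $q-1$. Writing all elements of $V$ over $F\cup\mathcal T$, we obtain (c).
\end{proof}

For each $s\in\mathcal T\cup\mathcal S$ and each of its blocks $X_j$, choose $\beta_j\in G(X_j)$ with $\delta_{\beta_j}=n$ on $X_j$, by Lemma~\ref{lem:orbit}(c). Let $\mathcal B$ be the finite set of all $\beta_j^{\pm1}$ and $s^{-1}\beta_j^{\pm1}s$. Each member is a block map with a single block, namely the interval $X_j$ or $X_js$ on which its $\delta$ is nonzero. We can multiply $\beta_j$ by any element of $F$ supported in $X_j$, so we may assume that $\mathcal B$ is disjoint from $\mathcal T\cup\mathcal S$.

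\begin{proof}[Proof of Proposition~\ref{prop:step}]
By Proposition~\ref{prop:left} and Lemma~\ref{lem:sub}(a), it suffices to show that $E=\Omega\times(\mathcal T\cup\mathcal S\cup\mathcal B)$ is reducible. Let $(\kappa,s)\in E$, and let $[x,z)$ be the union of the blocks of $s$. The rank of the edge is
$$(\alpha,\ q,\ \nu,\ \mu,\ \dep c_1,\ \dep c_2),$$
with the following entries.
\begin{itemize}
\item $\alpha=0$ if $s\in\mathcal B$ and $\kappa$ is constant on $[x,z)$; $\alpha=1$ if $s\in\mathcal T$; $\alpha=2$ if $s\in\mathcal S$; and $\alpha=3$ otherwise.
\item $q$ is the complexity, taken to be $0$ for $s\in\mathcal B$.
\item $\nu$ is the number of terms of $\kappa$ at inner cuts.
\item $\mu$ is the number of terms of $\kappa$ with cut at most $x$.
\item $c_1,c_2$ are the cuts of the pointer, taken to be $0$ for $\kappa=o$.
\end{itemize}
The rank need not be computable by an automaton. Only the division into cases must be, and it will depend on boundedly many initial terms of the code. Put $m=\dep x$.

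\smallskip
\noindent{\bf Case 1.} Either $\mu\geq1$ and $\dep c_1>m+3$, or $\mu\geq2$, $\dep c_1\leq m+3$ and $\dep c_2>m+6$. Put $h=h_m(c_1)$ or $h=h_{m+3}(c_2)$ respectively. Then $h$ is supported in $[0,x)$, and we use $s=hsh^{-1}$. The middle edge has the same $\alpha,q,\nu,\mu$ and a smaller pair of depths.

\smallskip
\noindent{\bf Case 2.} Case 1 does not hold and $\mu\geq2$. The first two terms form one of finitely many codes $P$. The contraction $r_P$ is supported in $[0,c_2)\subseteq[0,x)$, and we use $s=r_P\,s\,r_P^{-1}$. The first factor gives tree edges and edges with labels in $F$. The middle edge has the same $\alpha,q,\nu$ and a smaller $\mu$. The functions $\kappa r_Ps$ and $\kappa r_P$ agree on $[0,x)$, so $\kappa r_Ps\in\Omega(c_2,P^\flat)$. Thus the last edge is covered by Corollary~\ref{cor:left}.

\smallskip
\noindent{\bf Case 3.} Case 1 does not hold and $\mu\leq1$. The terms with cut at most $x$ form one of finitely many codes. Read the later terms in order until one of the following happens:
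\begin{itemize}
\item[(i)] a term has its cut in the interior of a block;
\item[(ii)] $n$ terms have been read at the same inner cut;
\item[(iii)] a term has cut at least $z$, or the code ends.
\end{itemize}
Before we stop, all terms read lie at inner cuts, and their number is bounded. By Lemma~\ref{lem:prefix}, these terms and the outcome divide Case 3 into finitely many recognizable sets.

In (i), $\kappa$ is not constant on some block. If $s\in\mathcal B$, then $\alpha=3$, and we replace $s$ by a fixed word over $F\cup\mathcal T\cup\mathcal S$. Otherwise $q>0$, and we use Lemma~\ref{lem:sub}(b) or (c). Each resulting edge has its label in $F$ or has a smaller pair $(\alpha,q)$.

In (ii), $s$ lies in $\mathcal T\cup\mathcal S$. Let the $n$ terms have sign $\varepsilon$ and lie between $X_j$ and $X_{j+1}$. Since (i) did not occur earlier, $\kappa$ is constant on each of $X_1,\dots,X_j$. Put $b=\beta_1^{-\varepsilon}\cdots\beta_j^{-\varepsilon}$ and use
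$$s=b\;s\;(s^{-1}\beta_j^{\varepsilon}s)\cdots(s^{-1}\beta_1^{\varepsilon}s).$$
The function $\kappa b$ is obtained from $\kappa$ by subtracting $\varepsilon n$ on $X_1\cup\dots\cup X_j$. So the edge $(\kappa b,s)$ has the same $\alpha$ and $q$, while $\nu$ has dropped by $n$. The function $\kappa bs$ is constant on each of $X_1s,\dots,X_js$, because $\delta_s$ is constant on blocks. Hence all the edges with labels in $\mathcal B$ have $\alpha=0$.

In (iii), $\kappa$ lies in one of finitely many sets $\Omega(z,P)$, and Corollary~\ref{cor:left} covers the edge itself.

\smallskip
We have given a rule on $E$ in which every successor either has smaller rank or belongs to one of finitely many reducible sets. By Lemma~\ref{lem:ind}, $E$ is reducible. This proves Proposition~\ref{prop:step}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Applications}\label{sec:app}

We finish by combining Theorem~\ref{thm:main} with known properties of the groups $nV$.

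\begin{coro}
\begin{enumerate}
\item There is an autostackable simple group for which no algorithm decides whether a given word represents an element of finite order.
\item Every finitely generated right-angled Artin group embeds in an autostackable simple group.
\end{enumerate}
\end{coro}

\begin{proof}
The groups $nV$ are simple~\cite{Br1,Br2}. Belk and Bleak~\cite{BB} proved that $2V$ has unsolvable torsion problem. Belk, Bleak and Matucci~\cite{BBM} proved that every finitely generated right-angled Artin group embeds in $nV$ for all sufficiently large $n$.
\end{proof}

\begin{remark}
No presentation of $nV$ was used above. Since autostackable groups are finitely presented~\cite{BHH}, the argument also gives another proof that $nV$ is finitely presented.

Our rewriting rules are applied at the end of a prefix that is already in normal form, and they depend on that prefix through a finite automaton. We do not claim that $nV$ has a finite convergent string rewriting system, whose rules could be applied anywhere in a word.
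\end{remark}

\end{document}
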